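\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\I{\mathbb I}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cH{\mathcal H}
\newcommand\eps{\varepsilon}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The critical load of a routing model in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dynamic alternative routing on the complete graph with $n$ nodes. Links have capacity $C$, each pair of nodes generates calls at rate $\lambda$, and a call whose direct link is full may use one of $d$ random two-link routes. When $\lambda$ is a little below $C$ the network has two long-lived phases. We determine which of them carries the equilibrium distribution as $n\to\infty$. For every $d\ge1$ and all large $C$, the change occurs when the margin $C-\lambda$ has order
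$$C^{(2d+1)/(3d+2)}(\log C)^{(d+1)/(3d+2)}.$$
With a larger margin, the fixed-point approximation holds and almost no calls are lost. With a smaller one, the proportion of calls lost is bounded away from zero, uniformly in $C$. By contrast, the exchangeable model of Gibbens, Hunt and Kelly needs a margin of order only $\sqrt{C\log C}$. This standard approximation therefore predicts the wrong equilibrium over a wide range of loads. We also find the tunnelling times between the two phases, up to constant factors in the exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the equilibrium of a loss network with alternative routing, studied in various forms in \cite{bl,ch,ghk,gm,l12,lm,mr,ot,tibi}. Our starting point is the work of Brightwell and Luczak~\cite{bl}, who treated very light and very heavy traffic. Our main interest is in traffic close to capacity, where the network is bistable.

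The model is the following. There are $n$ nodes and $N=\binom n2$ links, one for each pair of nodes. Every link has $C$ circuits. Calls for each pair $\{v,z\}$ arrive in an independent Poisson process of rate $\lambda$, and have independent exponential durations of mean~1. A call takes a circuit on the link $vz$ if one is free. Otherwise it is \emph{blocked}, and it samples $d$ nodes $w_1,\dots,w_d$ independently and uniformly from the other $n-2$. The route $vw_iz$ is \emph{available} if neither of its links is full. If no sampled route is available, the call is lost. Otherwise the call takes a circuit on both links of one available route, and releases them together when it ends. The \emph{first-fit} rule (FDAR) selects the first available route. The \emph{balanced} rule (BDAR) selects the first route that minimises the larger of its two loads. The rules agree for $d=1$, and all our results hold for both.

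Gibbens, Hunt and Kelly~\cite{ghk} proposed to study this network through a \emph{simplified model} with no graph structure. There are again $N$ links, each receiving calls at rate $\lambda$. A blocked call samples $d$ disjoint pairs of links uniformly at random, selects a pair by the same rule, and holds its two circuits for independent times. They showed that the proportions of links with each load follow a differential equation as $N\to\infty$. They found numerically that this equation can have two stable fixed points, one with little blocking and one with much, and argued that tunnelling between them takes a time exponential in $N$. See also Kelly's survey~\cite{k91}.

Later work has supported the use of the simplified model. Crametz and Hunt~\cite{ch} and Graham and M\'el\'eard~\cite{gm} proved, for $d=1$, that the network obeys the same differential equation on bounded time intervals. Luczak~\cite{l12} gave quantitative bounds for all $d$. Brightwell and Luczak~\cite{bl} showed that BDAR in equilibrium is concentrated at the fixed point if $\lambda<1/(8d+4)$ or $\lambda\ge 8000C^2d\log(240C^2d)$; in those ranges the fixed point is unique. Luczak and McDiarmid~\cite{lm} treated a variant in which $C$ grows with $n$.

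In the bistable range, Martirosyan and Robert~\cite{mr} proved that there are three fixed points when $d=1$, the ratio $\lambda/C$ is fixed in $(0.937\ldots,1)$, and $C$ is large. Tibi~\cite{tibi} examined the simplified model by the methods of Freidlin and Wentzell~\cite{fw}. Olesker-Taylor~\cite{ot} found the ranges of $\lambda/C$ in which a further simplification mixes in logarithmic time and in exponential time. These results leave open which phase the network occupies in equilibrium. That depends on the probabilities of rare events, which the differential equation does not determine.

We answer this question for every $d$, up to a constant factor in the margin $C-\lambda$. The answer turns out to depend on the graph structure.

\medskip

The state $X_t$ of the network records the number of calls on each route. It is a finite Markov chain with a unique equilibrium distribution $\pi$. In a state $x$, let $x(e)$ be the load of the link $e$, and let $f_{v,j}(x)$ be the number of links at the node $v$ with load $j$.

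Let $\eta$ be a probability vector on $\{0,\dots,C\}$, and let $j<C$. Consider $d$ routes in which the first link of route $i$ has load $j$, and the other $2d-1$ links have independent loads with law $\eta$. Let $s_{i,j}(\eta)$ be the probability that route $i$ is selected, and put $G_j(\eta)=2\eta(C)\sum_{i=1}^d s_{i,j}(\eta)$. The fixed points of the differential equation are the solutions of
\begin{equation}\label{eq.fp}
\lambda\big(1+G_j(\eta)\big)\eta(j)=(j+1)\eta(j+1)\qquad(0\le j<C).
\end{equation}
For BDAR this is the equation $F(\eta)=0$ of~\cite{bl}.

We write
$$
m=C-\lambda,\qquad \Delta=C^{(2d+1)/(3d+2)}(\log C)^{(d+1)/(3d+2)}.
$$
Thus $\Delta=C^{3/5}(\log C)^{2/5}$ for $d=1$, and the exponent of $C$ increases to $2/3$ as $d\to\infty$. An event holds \emph{whp} if its probability tends to 1 as $n\to\infty$ with $d$, $C$ and $\lambda$ fixed.

\begin{theorem}\label{thm.main}
For each $d\ge1$ there are positive constants $c$, $M$ and $C_0$ such that the following hold for all $C\ge C_0$.
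\begin{enumerate}
\item Suppose that $0<\lambda\le C-M\Delta$. Then \eqref{eq.fp} has exactly one solution $\eta^-$ with $\eta^-(C)\le C^{-5}$, and in fact $\eta^-(C)\le e^{-cm^2/C}$. Under $\pi$, for each $v$ and $j$, we have $f_{v,j}/(n-1)\to\eta^-(j)$ in probability.
\item Suppose that $C-c\Delta\le\lambda\le 2C$. Then under $\pi$, whp, at least $cN$ links are full, and the next call is lost with probability at least $c$.
\item Suppose that $0<\lambda\le C-M\sqrt{C\log C}$. Then in the simplified model in equilibrium, whp, at most $e^{-cm^2/C}N$ links are full.
\end{enumerate}
\end{theorem}

For $\lambda>2C$, at least half of all calls are lost under any policy. So parts (1) and (2) cover all loads except those with $c\Delta<m<M\Delta$. In particular, they show that the capacity needed to avoid congestion in equilibrium exceeds $\lambda$ by much more than the usual square-root margin, and that the excess grows with $d$.

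Parts (2) and (3) show that, whenever
$$M\sqrt{C\log C}\le C-\lambda\le c\Delta,$$
the network and the simplified model have different equilibria, although they share a differential equation. One loses a fixed proportion of its calls, and the other loses almost none.

Theorem~\ref{thm.main} comes from comparing the two tunnelling times. For $m>0$, put
$$
\Lambda=\frac{m^2}{C}\Big(\frac mC\Big)^{d/(d+1)}=\Big(\frac m\Delta\Big)^{(3d+2)/(d+1)}\log C .
$$

\begin{theorem}\label{thm.tunnel}
For each $d\ge1$ there are positive constants $c$, $M$, $C_0$ and $K_1$ with the following property. Let $C\ge C_0$ and $M\sqrt{C\log C}\le m\le cC$. Starting from the empty state, let $\tau^+$ be the first time at which at least half the links have at most $K_1$ free circuits. Starting from any state with all links full, let $\tau^-$ be the first time at which at least half the links have load at most $\lambda$. Then whp:
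\begin{enumerate}
\item $c\Lambda\le N^{-1}\log\tau^+\le M(\Lambda+1)$;
\item $c\log C\le N^{-1}\log\tau^-\le M\log C$, provided $m\le C^{3/4}$;
\item in the simplified model, $N^{-1}\log\tau^+\ge cm^2/C$.
\end{enumerate}
\end{theorem}

Here is an informal account of the exponents. Put $\eps=m/C$. In the simplified model, congestion requires a constant proportion of the links to be overloaded, at a large deviation cost of order $m^2/C$ each. The network has a cheaper route. Overload only the links at $hn$ nodes, which we call hubs. Every call with an endpoint at a hub needs a link at that hub, however it is routed. So a hub must lose a proportion of order $\eps$ of its calls. A loss requires $d+1$ full links, so a much larger proportion $\eps^{1/(d+1)}$ of the hub's links become full. The rerouted calls then add a load of order $h\eps^{1/(d+1)}C$ to every other link. This uses up the margin once $h$ has order $\eps^{d/(d+1)}$, and the total cost has order $\Lambda N$.

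To leave the congested phase, the typical number of free circuits must grow from a constant to about $1/\eps$. Each doubling costs order $N$, for a total of order $N\log C$. The two costs balance when $m$ has order $\Delta$.

We do not locate the transition inside the window $c\Delta<m<M\Delta$. Nor do we show that the congested phase is described by a single solution of~\eqref{eq.fp}.

The proofs use drift inequalities that hold in arbitrarily inhomogeneous states. This is necessary, since in a time of order $e^{cN}$ a positive proportion of the nodes can become atypical. The comparison of escape costs is in the spirit of~\cite{fw}, and hubs play a similar part in upper tails for random graphs~\cite{lz}. Other borrowed ideas are credited where they are used.

Section~\ref{S:prelim} contains notation and general tools. In Section~\ref{S:low} we bound the costs of entering and leaving the uncongested phase. Section~\ref{S:high} proves drift inequalities for the congested phase, and Section~\ref{S:persist} deduces that this phase lasts for time $C^{cN}$. Section~\ref{S:onset} treats the onset of congestion through hubs. The theorems are proved in Section~\ref{S:eq}.

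\section{Preliminaries}\label{S:prelim}

The letters $c$ and $M$ denote positive constants that depend only on $d$ and may change from line to line. Numbered constants are fixed once chosen. We always assume that $C$ is large in terms of $d$, and that $n$ is large in terms of all other parameters. The terms $o(1)$ and $O(\cdot)$ refer to $n\to\infty$ and are uniform over states. Statements made whp are uniform over the permitted initial states.

From now on we measure time in units of $1/C$. Thus calls arrive for each pair at rate $\alpha=\lambda/C$, and each call ends at rate $1/C$. This does not affect either theorem. We write $\cL$ for the generator.

Let $k_e=C-x(e)$ be the number of free circuits on $e$, and let $B_e=\I\{k_e=0\}$. For a function $f$ of links, $\av f$ is its average over all links, and $\av f_v$ is its average over the links at $v$. Put $\beta_v=\av B_v$. A function of an integer, when applied to a link, is evaluated at $k_e$, except in Sections~\ref{S:low} and~\ref{S:eq}, where $u$, $U$ and $V$ are evaluated at $x(e)$.

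We sometimes give each pair $e$ its own arrival rate $\alpha_e\in[1-\eps,3]$, where $\eps\in(0,1)$ will be specified. Then $k_e$ increases at rate $1-k_e/C$. If $k_e\ge1$, it decreases at rate $1-\eps+r_e$, where $r_e$ is $\alpha_e-(1-\eps)$ plus the rate at which indirect calls are put on $e$. We set $r_e=0$ when $e$ is full. The indirect rate on $vz$ is at most $d(\beta_v+\beta_z)\max_e\alpha_e+o(1)$, so $0\le r_e\le M$.

We often use the following \emph{product rule}. Let $f$ be an average, over tuples of distinct nodes of a fixed length, of bounded functions of the loads of the links within the tuple. Then, up to $o(1)$, we may compute $\cL f$ as if links changed one at a time at the rates above. Indeed, a transition changes at most two links, a proportion $O(n^{-3})$ of the tuples contain both, and the total transition rate is $O(n^2)$.

The \emph{noise} of a process is its increment minus its compensator. For the process $f(X_t)$ it is $f(X_t)-f(X_0)-\int_0^t\cL f(X_s)\,ds$.

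\begin{lemma}\label{lem.noise}
Suppose that an adapted process changes only at transitions of $X$, and by at most $M/N$ each time. The probability that its noise exceeds $y$ in absolute value during $[0,T]$ is at most $2\exp(-cN\min(y,y^2/T))$.
\end{lemma}

\begin{proof}
Let $Y_t$ be the noise. The total transition rate is at most $MN$, so $\exp(sNY_t-Ms^2Nt)$ is a supermartingale for $|s|\le c$. Apply the maximal inequality with $s=\pm c\min(1,y/T)$.
\end{proof}

A function of the links at one node, with jumps $O(1/n)$, has noise of variance $O(1/n)$ on a bounded interval. So its noise also tends to zero in probability.

The next lemma lets us compute the drift of a maximum. We call an index $Y$ \emph{nearly maximal} in a given state if $f_Y\ge\max_{Y'}f_{Y'}-n^{-1/4}$.

\begin{lemma}\label{lem.max}
Let $(f_Y)$ be a family of functions of the state. Suppose that either
\begin{enumerate}
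\item there are at most $2^n$ of them, with jumps at most $2/N$; or
\item there are $O(1)$ of them, depending only on the links at one node, with jumps $O(1/n)$.
\end{enumerate}
Then there is a function $f$, with the same bound on its jumps, such that
$$0\le f-\max_Yf_Y=o(1),\qquad \cL f\le\max\{\cL f_Y: Y\text{ nearly maximal}\}+o(1).$$
\end{lemma}

\begin{proof}
Take $f=b^{-1}\log\sum_Ye^{bf_Y}$, with $b=n^{3/2}$ in case (1) and $b=n^{1/2}$ in case (2). Let $\mu(Y)$ be the probability distribution proportional to $e^{bf_Y}$. If a transition changes each $f_Y$ by $\delta_Y$, then it changes $f$ by
$$b^{-1}\log\sum_Y\mu(Y)e^{b\delta_Y}\le\sum_Y\mu(Y)\delta_Y+b\max_Y\delta_Y^2 .$$
The last term contributes $O(n^{-1/2})$ to $\cL f$. Each $\cL f_Y$ is $O(1)$, and $\mu$ gives mass $1-o(1)$ to the nearly maximal indices.
\end{proof}

\begin{lemma}\label{lem.tilt}
Suppose that $\alpha\ge1/2$, and that the arrival rate is raised by $\delta$ for at most $hN$ pairs during $[0,T]$. If an event determined by time $T$ then has probability at least $1/2$, its original probability is at least $\frac14\exp(-4h\delta^2TN)$.
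\end{lemma}

\begin{proof}
The relative entropy of the new law with respect to the old is at most $hNT\big((\alpha+\delta)\log(1+\delta/\alpha)-\delta\big)\le2hNT\delta^2$. It is also at least $\frac12\log(1/p)-\log2$, where $p$ is the original probability.
\end{proof}

Finally we record some inequalities for a single link. For real $j\ge2$, put
\begin{gather*}
\chi_j(k)=(1-1/j)^k,\qquad \psi_j(k)=k+j\chi_j(k),\\
D_{j,e}=r_e\big(1-\chi_j(k_e-1)\big)+\frac{k_e}C\big(1-\chi_j(k_e)\big)\ge0 .
\end{gather*}
Note that $\psi_j(k+1)-\psi_j(k)=1-\chi_j(k)$, which vanishes at $k=0$. Direct calculation gives
\begin{align}
\cL k_e&\le\eps+B_e-r_e-k_e/C\le\eps+B_e-D_{j,e},\label{eq.k}\\
\cL\psi_j(k_e)&\le\eps+2\chi_j(k_e)/j-D_{j,e}.\label{eq.psi}
\end{align}
If $j\le1/(4\eps)$, we also have $\cL\big(j\chi_j(k_e)\big)\ge\chi_j(k_e)/(2j)-2B_e$. Hence, for such $j$ and any fixed $T$, whp
\begin{equation}\label{eq.flux}
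\int_0^T\av{\chi_j}\,dt\le4j\int_0^T\av B\,dt+3j^2 .
\end{equation}

\section{Analysis of the drift -- the uncongested phase}\label{S:low}

In this section all arrival rates equal $\alpha=1-\eps$, where $\eps=m/C$. We first show that the uncongested phase can be entered from any state at cost at most $MN\log C$.

\begin{lemma}\label{lem.minor}
Suppose that $m\ge\sqrt C(\log C)^{1/4}$, and let $T=C\log^3C$. There is a law $\nu$ on states such that, for every state $x$,
$$
\P_x(X_T\in\cdot)\ \ge\ \nu(\cdot)\prod_e c\min\big(1,\eps(k_e+1)\big)\ \ge\ (c/C)^N\nu(\cdot).
$$
Under $\nu$ all calls are direct, and the loads are independent and identically distributed, at most $\lambda$, and of mean at least $\lambda-M\sqrt C$. The same holds in the simplified model.
\end{lemma}

\begin{proof}
Consider first one link of unlimited capacity, with load $Y_t$ and $Y_0=C-k$. Let $A$ be the event that $Y_t\le C$ throughout $[0,T]$ and all initial calls end by time $T$. Let $Y'$ be the number of new calls present at time $T$. It is Poisson with mean $\lambda(1-e^{-T/C})$. We claim that
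\begin{equation}\label{eq.onelink}
\P(A,\ Y'\ge\lfloor\lambda\rfloor)\ge c\min(1,\eps(k+1)).
\end{equation}

Let $\tau$ be the first time at which $Y_t\le\lambda$. If $Y_0>\lambda$, the probability that $\tau$ occurs before $Y_t$ exceeds $C$ is
$$\sum_{i=C-k}^Ca_i\Big/\sum_{i=\lfloor\lambda\rfloor}^Ca_i,\qquad\text{where } a_C=1,\quad a_{i-1}=\lambda a_i/i .$$
In this range $(1-\eps)^j\le a_{C-j}\le(1-\eps/2)^{j/3}$, so the probability is at least $c\min(1,\eps(k+1))\ge c/C$.

From any load at most $C$, the load after time $2C\log C$ is at most $\lambda$ with probability at least $1/4$. So the probability that $Y_t$ stays in $(\lambda,C]$ until $T/2$, or that an initial call survives until $T$, is at most $C^{-2}$.

Now condition on the past up to $\tau\le T/2$. Arrivals after $T/2$ alone make $Y'\ge\lfloor\lambda\rfloor$ with probability at least $1/3$. With $\gamma=\eps/4$, the drift of $e^{\gamma(Y_t-\lambda)}$ is
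$$C^{-1}(1-e^{-\gamma})(\lambda e^\gamma-Y_t)e^{\gamma(Y_t-\lambda)}\le C^{-1}e^{\gamma m/2}.$$
So $Y_t$ exceeds $C$ during $[\tau,T]$ with probability at most $2e^{-m^2/8C}\log^3C\le1/6$. This proves \eqref{eq.onelink}.

The probability $\P(A\mid Y'=y)$ is non-increasing in $y$. For $y\le\lambda$ it is therefore at least the right side of \eqref{eq.onelink}. Let $\nu$ give each link independently the law of $Y'$ conditioned on $Y'\le\lambda$, an event of probability at least $1/e$.

Return to the network, and run every link with unlimited capacity. If $A$ holds for every link, no call is ever blocked, so this agrees with the true process. Given the ending times of the initial calls, the links are independent. For each $e$, the conditional probability of $A\cap\{Y'=y_e\}$ is a non-increasing function of these independent ending times. By Harris's inequality~\cite{harris}, the expectation of the product of these probabilities is at least the product of their expectations. The result follows.
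\end{proof}

For the rest of the section, assume that $m\ge M_0\sqrt{C\log C}$. Put
$$\gamma=\eps/32,\qquad\omega=e^{-\gamma m/16},\qquad s_0=\lceil\lambda+m/4\rceil,$$
where $M_0$ is large enough that $\omega\le C^{-20}$. For an integer threshold $s\in[s_0,C]$, define functions of the load by
$$
u(i)=\min(1,e^{\gamma(i-s)}),\qquad U(i)=\sum_{l<i}u(l),\qquad V(i)=\sum_{l<i}e^{\gamma(l-C)},
$$
with sums over all integers $l<i$. Write $u_v=\av u_v$. On $\{0,\dots,C\}$ we have $u/2\le U\le2Cu$ and $V\le1/\gamma$.

Let $g$ be any of $U$, $V$ and $u/(2\gamma)$, and put $g'(i)=g(i+1)-g(i)$. For $i\le C$ we have $0\le g'(i)\le u(i)$ and $g'(i)\le e^\gamma g'(i-1)$. If $i\ge\lambda+m/8$, then $e^{-\gamma}i/C-\alpha\ge\eps/16$. Otherwise $u(i)\le\omega^2$. In both cases,
\begin{equation}\label{eq.g0}
\alpha g'(i)-\frac iCg'(i-1)\le-\frac\eps{16}g'(i)+2\omega^2 .
\end{equation}
Consequently
\begin{equation}\label{eq.g}
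\cL g(x(e))\le\Big(r_e-\frac\eps{16}\Big)g'(x(e))-\alpha B_eg'(C)+2\omega^2 .
\end{equation}
Let $\cU$ be the set of states in which $\av u\le4\omega$ for the threshold $s_0$. In such states $\av B\le4\omega$.

\begin{lemma}\label{lem.stay}
Suppose that $m\ge M_0\sqrt{C\log C}$ and that all initial loads are at most $\lambda$. Then whp, at all times up to $e^{c\Lambda N}$, fewer than $N/4$ links have $k_e\le m/5$. Also $\P(X_t\in\cU)\to1$, uniformly over $t\le e^{c\Lambda N}$. In the simplified model the same holds with $m^2/C$ in place of $\Lambda$.
\end{lemma}

\begin{proof}
Let $h=c_1\eps^{d/(d+1)}$, where $c_1$ is a small constant, and set
$$
W_s=\av U+4d^2\avg_{vz}u_vu_zV(x(vz))+h(s-s_0),\qquad W=\min_{s_0\le s\le C}W_s .
$$
Minimising over a threshold, as in~\cite{ru}, singles out the $hN$ or so most loaded links. The middle term gives extra weight to links between two heavily loaded nodes.

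Fix a state with $W\le hm/2$, and let $s$ attain the minimum. Then $s\le s_0+m/2\le C-m/5$. The inequality $W_{s+1}\ge W_s$ gives $e^{-\gamma}\av u\le h$, so
\begin{equation}\label{eq.uh}
\av u\le2h .
\end{equation}
If $s>s_0$, then $W_{s-1}\ge W_s$ gives $h\le M\av u$. So in all cases $W\le MC\av u$.

We now bound $\cL W_s$. Put $a_v=\min(1-\beta_v^d,\,du_v)$. A blocked call with endpoint $v$ can be accepted only if one of its $d$ sampled links at $v$ is not full. Hence it increases the sum of $U$ over the links at $v$ by at most $a_v+o(1)$ in expectation. By \eqref{eq.g},
$$
\cL\av U\le-\frac\eps{16}\av u+2\omega^2+\alpha\avg_{vz}B_{vz}(a_v+a_z-1)+o(1).
$$
To the middle term of $W_s$ we apply the product rule and \eqref{eq.g}, with $V\le1/\gamma$ and $r_{vz}\le\alpha d(\beta_v+\beta_z)+o(1)$. This gives
$$
\cL\avg_{vz}u_vu_zV(x(vz))\le-\alpha\avg_{vz}B_{vz}u_vu_z+M\alpha\av u\av B+M\omega^2+o(1).
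$$
Using \eqref{eq.uh}, we obtain, for a constant $M'$ not depending on $c_1$,
$$
\cL W_s\le-\frac\eps{16}\av u+M\omega^2+\alpha\avg_{vz}B_{vz}\big[a_v+a_z-1-4d^2u_vu_z+M'h\big]+o(1).
$$

Call $v$ \emph{heavy} if $du_v\ge1/4$. The proportion of heavy nodes is at most $4d\av u$. If neither $v$ nor $z$ is heavy, the square bracket is at most $M'h-1/2\le0$. If $v$ is heavy, then $4d^2u_vu_z\ge a_z$, and the bracket is at most $M'h-\beta_v^d$. Since $\beta(M'h-\beta^d)\le(M'h)^{1+1/d}$ for all $\beta\ge0$, the last average is at most $8d\av u(M'h)^{1+1/d}$. For small $c_1$ this is at most $\eps\av u/32$. Thus
$$\cL W_s\le-\eps\av u/32+M\omega^2+o(1).$$

Changing $x(e)$ by one changes $W_s$ by at most $Mu(x(e))/N$. Let $\Phi=\exp(\kappa\eps NW)$ for a small constant $\kappa$. We have $W\le W_s$ everywhere, with equality in the current state, so
$$
\cL\Phi\le\kappa\eps N\Phi\big(\cL W_s+M\kappa\eps\av u\big)\le\kappa\eps N\Phi\Big(-\frac{\eps}{64}\av u+M\omega^2+o(1)\Big).
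$$
If $W\ge\omega$, then $\eps\av u\ge c\omega/C^2$, and the right side is at most $-\Phi$. Hence, throughout $\{W\le hm/2\}$,
$$\cL\Phi\le-\Phi+MNe^{\kappa\eps N\omega}.$$

Initially $W\le W_{s_0}\le\omega$. Let $\tau$ be the first time at which $W>hm/2$. Dynkin's formula and Markov's inequality give
\begin{gather*}
\P(\tau\le t)\le(1+MNt)e^{\kappa\eps N(\omega-hm/2)},\\
\P\big(\tau>t,\ W(X_t)>2\omega\big)\le MNe^{-\kappa\eps N\omega}.
\end{gather*}
Now $\eps hm=c_1\Lambda$, so whp $\tau>e^{c\Lambda N}$. The first assertion follows from \eqref{eq.uh}. If $W\le2\omega<h$, the minimum is attained at $s_0$, and $\av u\le2\av U\le4\omega$. This gives the second assertion.

In the simplified model, omit the middle term of $W_s$ and take $h=1/(16d)$. By \eqref{eq.uh}, a blocked call increases $\sum_eU(x(e))$ by at most $2d\av u+o(1)<1$ in expectation. So \eqref{eq.g} gives the bound on $\cL W_s$ at once. The rest of the proof is unchanged, and now $\eps hm=m^2/(16dC)$.
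\end{proof}

\section{Analysis of the drift -- the congested phase}\label{S:high}

In this section $\eps\le1/10$, and the rates $\alpha_e\in[1-\eps,3]$ are arbitrary.

A blocked call that is rerouted takes two circuits instead of one. So blocking reduces the number of free circuits, provided few blocked calls are lost. This proviso fails at nodes where many links are almost full. We show that such nodes must appear often, and that they then congest the rest of the network.

Put $\theta=1/(100d)$ and $\theta'=\theta^2/4$. A \emph{core} is a non-empty subgraph $G$ of $K_n$, not necessarily spanning, with minimum degree at least $(1-\theta)n$. Fix a core $G$, and write
$$
\bar k=\av{k\I_G},\qquad D_j=\av{D_{j,\cdot}\I_G},\qquad q_j(v)=\av{\chi_j\I_G}_v .
$$
We start with the inequality
\begin{equation}\label{eq.double}
\frac1N\#\{vz\in G:\ k_{vz}=0,\ q_j(v)\le3\theta,\ q_j(z)\le3\theta\}\le\frac23D_j .
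\end{equation}
To see this, consider a call for such a pair $vz$. Give each of its $2d$ sampled links $e$ the weight $\chi_j(k_e)$ if $e\in G$, and weight 1 otherwise. The total weight $w$ has mean at most $8d\theta+o(1)$. If $w<1$, all the sampled routes are available and lie in $G$. The sum of $1-\chi_j(k_e-1)$ over the selected route is then at least $2-2w$. So the pair contributes at least $(1-\eps)(2-2\E w)\ge3/2$ to $ND_j$, which proves \eqref{eq.double}.

\begin{lemma}\label{lem.Z}
There are constants $a\in(0,1/2]$ and $j_*$, a power of\/ $2$, with the following property. Let $p$ be the proportion of nodes with $q_{j_*}(v)\ge\theta'/2$. For each power of two $J\ge2$ there is a function $Z_J$ of the state, with jumps at most $M/N$, such that $\frac12(J+\bar k)\le Z_J\le3(J+\bar k)$ and
\begin{equation}\label{eq.Z}
\cL Z_J\le\eps-\frac c{Z_J}-cD_J+MJ^{-a}p+o(1).
\end{equation}
\end{lemma}

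\begin{proof}
Throughout, $i$ and $j$ range over $2,4,\dots,J$. Let $p_j$ be the proportion of nodes with $q_j(v)\ge\theta'$. Let $p_0$ be the proportion with $\av{B\I_G}_v\ge\theta'/2$.

\smallskip
\emph{Step 1: removing the effect of lost calls.} For a set $Y$ of nodes, put
$$
A(Y)=\frac1N\sum_{e\in G,\ e\text{ meets }Y}\chi_j(k_e),\qquad
\Psi_{j,Y}=\bar k+j\big(A(Y)-\theta\min(|Y|/n,\theta)\big).
$$
Thus $k_e$ is replaced by $\psi_j(k_e)$ on the links meeting $Y$. Let $\Psi_j$ be given by Lemma~\ref{lem.max} for this family, and let $Y$ be nearly maximal.

Comparison with the empty set gives $A(Y)\ge\theta^2|Y|/n-o(1)$. On the other hand, $A(Y)\le2p_j+2\theta'|Y|/n$. Hence $A(Y)\le4p_j+o(1)$.

Next we show that all but $o(N)$ of the full links of $G$ that miss $Y$ are counted in \eqref{eq.double}. If $|Y|\ge\theta n$, comparison with the set of all nodes shows that only $o(N)$ full links of $G$ miss $Y$. If $|Y|<\theta n$, suppose that we add to $Y$ a set of $sn\le\theta n$ further nodes with $q_j(v)>3\theta$. Each of them has weight at least $(\theta-o(1))n$ on links to nodes outside the enlarged set. So $A(Y)$ increases by at least $2\theta s-o(1)$, while the subtracted term increases by at most $\theta s$. Hence $s=o(1)$, as required.

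Now \eqref{eq.k}, \eqref{eq.psi} and \eqref{eq.double} give
\begin{equation}\label{eq.Psi}
\cL\Psi_j\le\eps+8p_j/j-D_j/3+o(1).
\end{equation}

\smallskip
\emph{Step 2: pairs of links.} We pay for the term $p_j/j$ using the fact that a reflected walk in a quadrant spends little time near the corner; compare Reiman and Williams~\cite{rw}. Put
$$Q_j(k,k')=\sqrt{j^2+k(k-1)+k'(k'-1)} .$$
This is the Euclidean norm of $\big(\sqrt{j^2-1/2},\,k-\frac12,\,k'-\frac12\big)$, and it is at most $j+k+k'$. Its increments satisfy
$$0\le Q_j(k+1,k')-Q_j(k,k')\le\min(1,k/j)\le2(1-\chi_j(k)).$$
It is convex, and $\partial_k^2Q_j=\big(Q_j^2-(k-\frac12)^2\big)/Q_j^3$. It follows that, for $k,k'\ge1$, its two second differences have sum at least $1/(4Q_j)$.

Averaging over triples of distinct nodes, define
$$
\Pi_j=\avg_{v,y,z}\I\{vy,vz\in G\}\,Q_j(k_{vy},k_{vz}),\quad
\Gamma_j=\avg_{v,y,z}\frac{\I\{vy,vz\in G;\ k_{vy},k_{vz}\ge1\}}{j+k_{vy}+k_{vz}} .
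$$
By the product rule,
\begin{equation}\label{eq.Pi}
\cL\Pi_j\ge\Gamma_j/4-4D_j-o(1).
\end{equation}

We bound $\Gamma_j$ below in two ways. Since $\sum_{i\ge j}\chi_i(k)\chi_i(k')/i\le M/(j+k+k')$,
$$
\Gamma_j+o(1)\ge c\sum_{i\ge j}\frac1i\avg_v\big(q_i(v)-\av{B\I_G}_v\big)^2\ge c\sum_{i\ge j}\frac{p_i-p_0}i .
$$
Also, if $p_0\le1/4$, at least half of the triples contribute to $\Gamma_j$. The Cauchy--Schwarz inequality then gives $\Gamma_j\ge c/(J+\bar k)$. Averaging the two bounds, we find a constant $c_2>0$ such that, in all states,
\begin{equation}\label{eq.Gamma}
\frac{\Gamma_j}{96}\ge c_2\sum_{i\ge j}\frac{p_i}i+\frac c{J+\bar k}-\frac{Mp_0}j-o(1).
\end{equation}

\smallskip
\emph{Step 3: summing over scales.} Fix an integer $\ell\ge\max(2,16/c_2)$, and put $a=1/\ell$ and $j_*=2^\ell$. Let $\mu_j$ be proportional to $j^a$, with $\sum_j\mu_j=1$. Then $\mu_J\ge c$ and $\mu_j\le(j/J)^a$. Define
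$$Z_J=J+\sum_j\mu_j(\Psi_j-\Pi_j/24).$$
The bounds on $Z_J$ follow from $\bar k\le\Psi_j\le\bar k+j+o(1)$ and $0\le\Pi_j\le j+2\bar k$. The jumps of $\Psi_j$ and $\Pi_j$ are at most $4/N$. By \eqref{eq.Psi}, \eqref{eq.Pi} and \eqref{eq.Gamma},
$$
\cL Z_J\le\eps-\frac c{Z_J}-\frac{\mu_JD_J}6+\sum_i\frac{p_i}i\Big(8\mu_i-c_2\sum_{j\le i}\mu_j\Big)+Mp_0\sum_j\frac{\mu_j}j+o(1).
$$
For $i\ge j_*$ we have $\sum_{j\le i}\mu_j\ge\ell\mu_i/2$, so the coefficient of $p_i$ is not positive. For $i<j_*$ we have $p_i\le p$, and also $p_0\le p$. Finally $\sum_j\mu_j/j\le MJ^{-a}$. This proves \eqref{eq.Z}.
\end{proof}

The first consequence is that $p$ cannot stay very small. This is the source of the factor $\log C$ in our results.

\begin{lemma}\label{lem.log}
Let $K,L\ge2$ and $T=K^2L$. Suppose that $\eps T\le K$, and that $\bar k\le K$ initially. Then
$$\P\Big(\int_0^Tp\,dt<K^{1+a}\Big)\le(M/L)^{cN}.$$
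\end{lemma}

\begin{proof}
Take a power of two $J\in[K,2K)$. With the constant $M$ of \eqref{eq.Z}, put
$$Y_t=Z_J(X_t)+MJ^{-a}\Big(K^{1+a}-\int_0^tp\,ds\Big)+\eps(T-t).$$
Stop the process at time $T$, or when the integral reaches $K^{1+a}$ if that is earlier. Then $Y_0\le MK$ and $Y_t\ge Z_J(X_t)\ge1$. By \eqref{eq.Z}, the drift of $Y_t$ is at most $-c_3/Y_t$ for a constant $c_3>0$.

Hence $S_t=Y_t^2+c_3t$ has drift at most $-c_3/2$, and jumps at most $M\sqrt{S_t}/N$. For a small constant $\kappa$, the drift of $S_t^{\kappa N}$ is therefore at most
$$NS_t^{\kappa N-1}\big(-\kappa c_3/2+M\kappa^2\big)\le0 .$$
On the event in question, $S_T\ge c_3T$. Its probability is thus at most $(MK^2/c_3T)^{\kappa N}$.
\end{proof}

Next we show that a node with many almost full links sends indirect calls onto other links. For a constant $R$, put $\phi_v=\av{R^{-k}}_v$. A \emph{marking} $\iota$ assigns to each link $e$ a value $\iota_e\in\{0,1\}$ that is a non-decreasing function of $k_e$. The function may depend on $e$. Put
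$$H(\iota)=\avg_{v,y,z}\phi_v^{d-1}R^{-k_{vz}}\max(\iota_{vy},\iota_{yz}).$$

\begin{lemma}\label{lem.sweep}
There is a constant $R>1$ such that, for each marking $\iota$, there is a function $f_\iota$ with values in $[0,1]$ and jumps at most $M/N$ satisfying
$$R^{-2}H(\iota)\le\cL f_\iota+M\av{r\iota}+o(1).$$
\end{lemma}

\begin{proof}
For distinct nodes $v,y,z,w_2,\dots,w_d$, put
$$s=k_{vz}+\sum_{i=2}^dk_{vw_i}+B_{vy}+B_{yz},\qquad g=R^{-s}\max(\iota_{vy},\iota_{yz}).$$
Let $f_\iota$ be the average of $g$. Then $f_\iota\ge R^{-2}H(\iota)-o(1)$.

The $d+2$ links involved change at total rate at most some constant $M'$. Take $R=2M'+3$. If $s>0$, some change of one link, of rate at least $1/2$, reduces $s$ by one and reduces neither mark. So the drift of $g$, with links changing one at a time, is at least $\big((R-1)/2-M'\big)g=g$. If $s=0$, it is at least $-M'g$. By the product rule,
$$\cL f_\iota\ge f_\iota-(M'+1)\avg g\,\I\{s=0\}-o(1).$$
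When $s=0$, a call for $vz$ that samples $(y,w_2,\dots,w_d)$ must be routed through $y$. Hence $\avg g\,\I\{s=0\}\le M\av{r\iota}$, and the lemma follows.
\end{proof}

We say that a state is \emph{$(\xi_1,\xi_2,J)$-saturated} for $G$ if there is a set $A$ of nodes with the following two properties. First, $|A|$ is at least the minimum degree of $G$ minus $\xi_1n$. Second, at most $\xi_2N$ links of $G$ that meet $A$ have $k_e>J$.

\begin{lemma}\label{lem.sat}
For $\xi_1,\xi_2\in(0,1)$ there is $J=J(d,\xi_1,\xi_2)\le M_{\xi_1}\xi_2^{-1/a}$, where $M_{\xi_1}$ depends only on $d$ and $\xi_1$, such that the following holds for all $T,y\ge1$. With probability at least $1-8\exp(-cN\min(y,y^2/T))$, if
$$P:=\int_0^Tp\,dt\ge J^2\big(\bar k(X_0)+\eps T+y\big),$$
then the chain spends time at least $P/2$ in $(\xi_1,\xi_2,J)$-saturated states during $[0,T]$.
\end{lemma}

\begin{proof}
We shall choose powers of two $J_1\le J$. For $j\in\{J_1,J\}$, let $\iota^j_e=\I\{e\in G,\ k_e>j\}$, so that $\av{r\iota^j}\le2D_j$. By Lemma~\ref{lem.noise}, we may assume that the four functions $Z_j$ and $f_{\iota^j}$ have noise at most $y$. The hypothesis gives $j+\bar k(X_0)+\eps T+y\le2P/J\le2j^{-a}P$. Integrating \eqref{eq.Z}, we get $\int_0^TD_j\,dt\le Mj^{-a}P$. Lemma~\ref{lem.sweep} then gives
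\begin{equation}\label{eq.H}
\int_0^TH(\iota^j)\,dt\le Mj^{-a}P .
\end{equation}

Consider a state that is not saturated, and a node $v$ counted by $p$. Then $\phi_v\ge c$. Let $A$ be the set of neighbours $z$ of $v$ in $G$ with $k_{vz}\le J_1$. Either more than $\xi_1n$ links of $G$ at $v$ have $k_e>J_1$, or more than $\xi_2N$ links of $G$ meeting $A$ have $k_e>J$. Summing over such $v$, we find that in this state
$$p\le M\xi_1^{-1}H(\iota^{J_1})+M\xi_2^{-1}R^{J_1}H(\iota^J)+o(1).$$
By \eqref{eq.H}, we may choose $J_1$ in terms of $\xi_1$, and then $J\le M_{\xi_1}\xi_2^{-1/a}$, so that the right side integrates to at most $P/2$. Since $p\le1$, the lemma follows.
\end{proof}

\section{Persistence of congestion}\label{S:persist}

Let $\cF(K,\delta)$ be the set of states in which at most $\delta N$ links have $k_e>K$. The results of Section~\ref{S:high} show that, from such a state, the chain soon returns to one of a similar kind. The remaining difficulty is that the exceptional links could slowly accumulate. We show that every link with a congested endpoint is refilled, so that their proportion is in effect squared.

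Put $b=a/6$, and write $K'=K^{1-b/3}$ and $\delta(K)=(\log\log K)^{-2}$.

\begin{proposition}\label{prop.persist}
There are positive constants $M_1$, $\delta_0\le\min(1/8,1/(2M_1))$, $K_0$ and $c_4$ with the following property. Let $K\ge K_0$ and $\delta(K)\le\delta\le\delta_0$. Suppose that $1-K^{-5/4}\le\alpha\le2$ and $X_0\in\cF(K,\delta)$. Then, with probability at least $1-K^{-c_4N}$:
\begin{enumerate}
\item the chain visits $\cF(K',\delta+M_1\delta^2)$ in every subinterval of $[0,K^7]$ of length $K^3$;
\item if $C\le K^5$, it visits $\cF(K',M_1\delta^2)$ in every subinterval of $[K^7/2,K^7]$ of length $K^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps=K^{-5/4}$ and $L=\lfloor K^b\rfloor$. Let $J=J(d,\theta,\delta)$ be as in Lemma~\ref{lem.sat}, and put $\varrho=(6/\theta+3)\delta$ and $\zeta=3\varrho^2$. We take $\delta_0\le\theta^2/18$. Since $J\le M(\log\log K)^{2/a}$, any fixed power of $R^J\zeta^{-1}\log K$ is less than $L^{1/10}$ when $K_0$ is large.

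Let $\cS$ be the set of states in which all but at most $\varrho n$ nodes have $\phi_v\ge R^{-J}/2$. Divide time into \emph{blocks} of length $K^2/L$. Call a block \emph{active} if the chain spends time at least $KL^4/2$ in $\cS$ during it. We claim that the following hold with probability at least $1-K^{-cN}$. In (B) and (C), $I$ ranges over all intervals in $[0,K^7]$ that are unions of blocks.
\begin{enumerate}
\item[(A)] If the state at the start of a block in $[0,K^7]$ lies in $\cF(K,2\delta)$, then one of the $L^2$ blocks starting there is active.
\item[(B)] For any $h\ge0$, if the time spent in $\cS$ during $I$ exceeds $L^{1/10}(h+\eps|I|+\sqrt{|I|})$, then at most $\zeta N$ links start $I$ with $k_e\le h$ and are never full during $I$.
\item[(C)] For $h\in\{0,K\}$, at most $\zeta N$ links have $k_e\le h$ at some time in $I$ and end $I$ with $k_e>h+\eps|I|+L^{1/10}\sqrt{|I|}$.
\end{enumerate}

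\emph{Proof of} (A). Given a state in $\cF(K,2\delta)$, delete the links with $k_e>K$, and the nodes that meet more than $\theta n/3$ of them. At most $6\delta n/\theta\le\theta n/3$ nodes are deleted, so what remains is a core $G$ with $\bar k\le K$. Apply Lemmas~\ref{lem.log} and~\ref{lem.sat} with $T=K^2L$ and $y=\sqrt T\log K$. With probability at least $1-K^{-cN}$, the state is $(\theta,\delta,J)$-saturated for time at least $K^{1+a}/2\ge KL^6/2$ in the next $L^2$ blocks.

In a saturated state, each node of $G$ has at least $(1-3\theta)n$ neighbours in the set $A$. So at most $3\delta n$ nodes of $G$ have $k_e>J$ on more than half of their links. The state therefore lies in $\cS$, and (A) follows by a union bound over blocks.

\emph{Proof of} (B). Put $y=\sqrt{|I|}\log K$. By Lemma~\ref{lem.noise}, a given noise exceeds $y$ during $I$ with probability at most $2e^{-cN\log^2K}$. This allows a union bound over all $I$ and all sets $F$ of $\lceil\zeta N\rceil$ links. So we may assume that $\av{k\I_F}$ and $f_{\I_F}$ have noise at most $y$ for all such $I$ and $F$.

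Suppose that every link of $F$ starts $I$ with $k_e\le h$ and is never full during $I$. Then \eqref{eq.k} gives $\int_I\av{r\I_F}\,dt\le h+\eps|I|+y$. By Lemma~\ref{lem.sweep},
$$\int_IH(\I_F)\,dt\le M(h+\eps|I|+y).$$
In a state of $\cS$, all but $\varrho^2N$ links of $F$ have an endpoint with $\phi_v\ge R^{-J}/2$, so $H(\I_F)\ge c\zeta R^{-dJ}$. This proves (B).

\emph{Proof of} (C). Let $j=\sqrt{|I|}$, and let $\tau_e$ be the first time in $I$ at which $k_e\le h$. As before, we may assume for each $F$ that the process
$$N^{-1}\sum_{e\in F}\I\{t\ge\tau_e\}\big(\psi_j(k_e(t))-\psi_j(k_e(\tau_e))\big)$$
has noise at most $y$ during $I$. Suppose that $\tau_e$ exists for all $e\in F$. By \eqref{eq.psi}, the average of $k_e$ over $F$ at the end of $I$ is at most $h+j+\eps|I|+2|I|/j+y/\zeta$. This proves (C).

\smallskip
Now assume (A), (B) and (C). We show by induction that the state at the end of each active block in $[0,K^7]$ lies in $\cF(K',\delta+M_1\delta^2)$. Note that this set is contained in $\cF(K,2\delta)$.

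Let $I_0$ be an active block, ending at time $t$. By (A) and the induction hypothesis, any $L^2$ consecutive blocks before $t$ include an active one. Going backwards from $I_0$, let $I_1,I_2,\dots$ be consecutive intervals with $|I_i|=K^2L^i$. The last of them is cut off at time $0$, and may be empty. There are at most $6/b$ of these intervals.

For $i\ge1$, an uncut $I_i$ contains at least $L^{i-1}$ active blocks. So for every uncut $I_i$, including $I_0$, the time spent in $\cS$ is at least $KL^{i+3}/2$. Apply (B) with $h=KL^{i+2}$, and then (C) with $h=0$. With at most $2\zeta N$ exceptions, a link that starts $I_i$ with $k_e\le KL^{i+2}$ ends it with
$$
k_e\le\eps|I_i|+L^{1/10}\sqrt{|I_i|}\le\begin{cases}KL^{i+1}&\text{if }i\ge1,\\K'&\text{if }i=0.\end{cases}
$$
For $i\ge1$, this is the hypothesis needed at the start of $I_{i-1}$.

For the cut interval $I_i$, apply (C) with $h=K$. All but $(\delta+\zeta)N$ links end it with $k_e\le KL^{i+1}$. Following the intervals forward, we conclude that $X_t\in\cF(K',\delta+M_1\delta^2)$, where $M_1=(12/b+3)\zeta/\delta^2$ is a constant. We choose $\delta_0$ after $M_1$. This completes the induction. Every interval of length $K^3$ contains an active block, so (1) holds.

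Suppose finally that $C\le K^5$ and $t\ge K^7/2$. Take the least $i$ with $KL^{i+2}\ge K^5$. Then $|I_i|\le K^6$, so $I_i$ is uncut. Every link starts $I_i$ with $k_e\le C\le KL^{i+2}$. Beginning the argument there removes the term $\delta$, which gives~(2).
\end{proof}

\begin{corollary}\label{cor.persist}
There is a constant $c_5>0$ with the following property. Let $K=C^{1/5}$ and $C-C^{3/4}\le\lambda\le2C$, and let $X_0\in\cF(K,\delta_0)$. Then whp the chain visits $\cF(K,2\delta_0)$ in every subinterval of $[0,C^{c_5N}]$ of length $K^4$. It visits $\cF(K,\delta(K))$ in every such interval that starts after time $K^8$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop.persist} with $\delta=\delta_0$. By (2), the chain visits $\cF(K,\max(\delta/2,\delta(K)))$ between times $K^7/2$ and $K^7/2+K^3$. At the first such visit, apply the proposition again with this smaller value of $\delta$, and continue in this way. After at most $\log K$ rounds, $\delta=\delta(K)$. With $c_5=c_4/10$, whp none of the first $C^{c_5N}$ rounds fails. The two assertions follow from (1) and (2).
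\end{proof}

\section{The onset of congestion}\label{S:onset}

Put $m_0=\sqrt C(\log C)^{1/4}$. The aim of this section is the following bound.

\begin{proposition}\label{prop.onset}
There are positive constants $K_1$ and $\eps_0$ such that the following holds for $1-\eps_0\le\alpha\le2$. From any state, the probability of visiting $\cF(K_1,\delta_0)$ by time $C^2$ is at least $e^{-M(\Lambda+1)N}$ if $m\ge m_0$, and at least $e^{-M\sqrt{\log C}\,N}$ if $m<m_0$.
\end{proposition}

We first show that it is enough to produce a moderate amount of blocking.

\begin{lemma}\label{lem.ignite}
There are constants $K_1$ and $M_2$ such that the following holds. Let $C^{-1/2}\le\eps\le1/10$ and $\alpha_e\in[1-\eps,3]$, and suppose that $\av k\le8\eps C$ initially. Then whp, if $\int_0^C\av B\,dt\ge M_2\eps C$, the chain visits $\cF(K_1,\delta_0)$ by time $C$.
\end{lemma}

\begin{proof}
Take $G=K_n$ and $P=\int_0^Cp\,dt$. By \eqref{eq.double}, $\av B\le D_{j_*}+2p$. By \eqref{eq.Z}, whp $\int_0^CD_{j_*}\,dt\le M(\eps C+P)$. So the hypothesis gives $P\ge(cM_2-1)\eps C$. For large $M_2$ we can apply Lemma~\ref{lem.sat} with $\xi_1=\xi_2=\delta_0/4$ and $y=1$. Let $K_1$ be the resulting value of $J$. Every saturated state lies in $\cF(K_1,\delta_0)$.
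\end{proof}

The next lemma shows that overloaded hubs produce this much blocking. The main point is to exclude the possibility that a hub loses its excess calls in short bursts, and has few full links at other times.

\begin{lemma}\label{lem.hubs}
There are positive constants $M_3$ and $\eps_0$ such that the following holds. Let $m\ge m_0$ and $\eps=m/C\le\eps_0$, and put $\sigma=\eps^{1/(d+1)}$ and $h=M_3\sigma^d$. Let $\cH$ be a set of $\lceil hn\rceil$ nodes. Give the pairs meeting $\cH$ the arrival rate $1+M_3\eps$, and all other pairs the rate $1-\eps$. If $X_0$ has the law $\nu$ of Lemma~\ref{lem.minor}, then whp $\int_0^C\av B\,dt\ge M_2\eps C$.
\end{lemma}

\begin{proof}
We choose $\eps_0$ after $M_3$, and the constants $M$ below do not depend on $M_3$. Write $\chi(k)=(1+\sigma)^{-k}=\chi_{1+1/\sigma}(k)$ and $q_z=\av\chi_z$. Let $\bar q$ be the average of $q_z$ over $z\notin\cH$, and let $\Omega$ be the average of $|q_z-\bar q|$ over the same nodes. Note that $\bar q\le2\av\chi$.

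\smallskip
\emph{Step 1: $\E\Omega(X_t)\to0$ for each fixed $t$.} We use the backward exploration of Graham and M\'el\'eard~\cite{gm}. Attach to each arrival its sampled nodes and its duration. The ending times of the calls on a link are determined by its initial calls, by the earlier arrivals that could use the link, and recursively by the other links that those arrivals inspect.

Exploring backwards from time $t$, each link meets such arrivals at a bounded rate. Each arrival introduces $2d$ further links, and each of these contains a newly sampled node whose distribution has atoms $O(1/n)$. The exploration is thus dominated by a branching process that does not depend on $n$, and the explorations from two distinct links meet with probability $o(1)$. Since the links are initially independent, bounded functions of two distinct loads have covariance $o(1)$. So $q_z$ has variance $o(1)$. By symmetry its mean is the same for all $z\notin\cH$, and the claim follows.

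\smallskip
\emph{Step 2: the drift at one hub.} Fix $v\in\cH$ and write $\beta=\beta_v$. Let $F_j$ be the proportion of links at $v$ with $k_e\le j$, and put $y_j=F_j-F_{j-1}$, where $F_{-1}=0$. Let $d'=d$ for BDAR and $d'=1$ for FDAR.

The \emph{ideal choice} of a blocked call for $vz$ is the link at $v$ that it would take if all its sampled links at $z$ were empty. For $j\ge0$, the probability that the ideal choice exists and has $k_e=j+1$, multiplied by $\beta$, is
$$\rho\,(F_{j+1}^{d'}-F_j^{d'})+o(1).$$
Here $\rho=\beta$ for BDAR, and $\rho=\beta+\dots+\beta^d$ for FDAR. In both cases $\rho\ge\beta$ and $\rho(1-\beta^{d'})=\beta-\beta^{d+1}$.

Define an increasing sequence in $[0,1)$ by $F^*_{-1}=0$ and
\begin{equation}\label{eq.profile}
F_j^*-F_{j-1}^*+\sigma(F_j^*)^{d'}=\sigma\qquad(j\ge0).
\end{equation}
By induction, $1-F_j^*\le(1+\sigma)^{-j-1}$. We compare $F$ with $F^*$ through the function
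$$\sum_{j=0}^{C-1}\big(1-\min(F_j,F_j^*)\big)=\max_{S}\Big(\sum_{j\in S}(1-F_j)+\sum_{j\notin S}(1-F_j^*)\Big),$$
where $S$ and its complement are taken in $\{0,\dots,C-1\}$. This is suggested by the $L^1$ contraction property of monotone conservative systems~\cite{ct}. Let $\Theta_v$ be the version of this maximum given by Lemma~\ref{lem.max}, and let $S$ be nearly maximal. Then $F_j\le F_j^*$ for $j\in S$, and $F_j\ge F_j^*$ for all other $j\ge-1$. These inequalities, and the others in this step, hold up to $o(1)$.

Let $A$ be the rate at which blocked calls with endpoint $v$ are put on links at $v$ with $k_e-1\in S$, divided by $n-1$. Calls routed through $v$ only increase the $F_j$. So the drift of the function indexed by $S$ is at most
\begin{equation}\label{eq.hub1}
-M_3\eps\sum_{j\in S}y_{j+1}-\sum_{j\in S}(y_{j+1}-y_j)-A .
\end{equation}

For $i\ge1$, by considering the least $j\ge i-1$ outside $S$, we see that
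\begin{equation}\label{eq.tail}
\av{\I\{k\ge i,\ k-1\notin S\}}_v\le1-F_{i-1}^*\le\chi(i).
\end{equation}
Taking $i=\lceil2/\sigma\rceil$ gives $\sum_{j\in S}y_{j+1}\ge3/4-Mq_v$.

To bound $A$, consider a blocked call for $vz$ whose ideal choice $vw'$ has $k_{vw'}-1\in S$, but which does not contribute to $A$. One possibility is that $w'z$ is full. Otherwise the rule is BDAR, and the call uses another sampled node $w$ with $k_{vw}-1\notin S$. In that case $k_{vw}<k_{vw'}$, and so $k_{w'z}\le k_{vw}$. By \eqref{eq.tail}, these two possibilities have total probability at most $d^2q_z$. Therefore $A\ge\rho\mu-E$, where
$$\mu=\sum_{j\in S}(F_{j+1}^{d'}-F_j^{d'})\le1-\beta^{d'},\qquad E=d^2\avg_zB_{vz}q_z .$$
Put $\kappa=\min(1,\sigma/\rho)$. Since $A\ge0$, we also have $A\ge\kappa A\ge\min(\rho,\sigma)\mu-\kappa E$.

We claim that
\begin{equation}\label{eq.hub2}
\sum_{j\in S}(y_{j+1}-y_j)+\min(\rho,\sigma)\mu\ge-\eps .
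\end{equation}
Put $e_j=y_j+\sigma F_j^{d'}$. For each maximal run $\{i,\dots,i'\}$ of $S$, comparison with \eqref{eq.profile} gives $e_i\le\sigma\le e_{i'+1}$. Also $e_0\ge\sigma$ if $0\notin S$. Telescoping over the runs, we get
$$\sum_{j\in S}(y_{j+1}-y_j)+\sigma\mu\ge\max(0,\sigma-e_0).$$
This proves \eqref{eq.hub2} if $\rho\ge\sigma$. If $\rho<\sigma$, we must subtract
$$(\sigma-\rho)\mu\le(\sigma-\rho)(1-\beta^{d'})=\sigma-e_0+\beta^{d+1}.$$
In this case $\beta^{d+1}\le\sigma^{d+1}=\eps$, so \eqref{eq.hub2} again holds.

Finally, $\kappa\beta\le\sigma$ and $\kappa\le1$. Splitting the average in $E$ according to whether $z\in\cH$, and collecting the terms of \eqref{eq.hub1}, we obtain
\begin{equation}\label{eq.hub3}
\cL\Theta_v\le-\tfrac34M_3\eps+\eps+M\Big(M_3\eps q_v+\sigma\av\chi+\Omega+\frac1n\sum_{z\in\cH}B_{vz}\Big)+o(1).
\end{equation}

\smallskip
\emph{Step 3: averaging.} We average \eqref{eq.hub3} over $v\in\cH$ and integrate over $[0,C]$. Write $\mathcal B=\int_0^C\av B\,dt$, and note that $1/\sigma\le1/\eps\le\eps C$. Since $M_3\eps=h\sigma$, the average of $M_3\eps q_v$ is at most $\sigma\av\chi$. By \eqref{eq.flux}, whp $\int_0^C\sigma\av\chi\,dt\le M(\mathcal B+\eps C)$. By Step~1, $\int_0^C\Omega\,dt\to0$ in probability.

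For a link $vz$ within $\cH$, and $j=1/\eps$, direct calculation gives
$$\cL\big(j\chi_j(k_{vz})\big)\le-B_{vz}+(M_3+2)\eps+3d(\beta_v+\beta_z)+o(1).$$
The average of $h\beta_v$ over $\cH$ is at most $\av B$. So whp the last term in the bracket of \eqref{eq.hub3} contributes at most $h(M_3+4)\eps C+6d\mathcal B$. For small $\eps_0$ this is at most $\eps C+6d\mathcal B$.

Now $\Theta_v\ge0$, and $\Theta_v\le\av k_v+1/\sigma+o(1)$. So whp the average of $\Theta_v$ is initially at most $3\eps C$. Its noise tends to zero in probability. Altogether, whp
$$\tfrac34M_3\eps C\le M(\mathcal B+\eps C).$$
Taking $M_3$ large gives $\mathcal B\ge M_2\eps C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.onset}]
Put $\eps=\max(m,m_0)/C$. With $j=\sqrt C$ we have $k(1-\chi_j(k))\ge\psi_j(k)-2j$, so \eqref{eq.psi} gives
$$\cL\av{\psi_j}\le5\eps-\av{\psi_j}/C .$$
Hence whp $\av k\le8\eps C$ at time $C\log C$. We restart the clock at that time.

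Suppose first that $m<m_0$. Raise every arrival rate by $(3M_2+10)\eps$ for time $C$. Then $\cL\av k\le-(3M_2+9)\eps+3\av B$, so whp $\int_0^C\av B\,dt\ge M_2\eps C$. Lemmas~\ref{lem.ignite} and~\ref{lem.tilt} give the result, since $\eps^2C=\sqrt{\log C}$.

Now suppose that $m\ge m_0$. Run the chain unchanged for time $C$. By Lemma~\ref{lem.ignite}, whp it either visits $\cF(K_1,\delta_0)$ or has $\int_0^C\av B\,dt<M_2\eps C$. In the second case, \eqref{eq.flux} gives $\int_0^C\av{\chi_j}\,dt\le Mj\eps C$ for each power of two $j\in[2,1/(4\eps)]$. Summing over these $j$, we see that the chain visits a state with $\sum_j\av{\chi_j}\le M$. Also
$$-\log\min\big(1,\eps(k+1)\big)\le M\Big(1+\sum_j\chi_j(k)\Big).$$
By Lemma~\ref{lem.minor}, the law of the chain at time $C\log^3C$ after such a visit is at least $e^{-MN}\nu$.

Under $\nu$, whp $\av k\le2\eps C$. By Lemmas~\ref{lem.hubs} and~\ref{lem.ignite}, the chain with overloaded hubs then whp visits $\cF(K_1,\delta_0)$ within time $C$. The rate has been raised by $(M_3+1)\eps$ for at most $3hN$ pairs. So by Lemma~\ref{lem.tilt}, the original chain does the same with probability at least $\frac14\exp(-Mh\eps^2CN)\ge e^{-M\Lambda N}$.
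\end{proof}

\section{The process in equilibrium}\label{S:eq}

\begin{proof}[Proof of Theorem~\ref{thm.tunnel}]
Lemma~\ref{lem.stay} gives the lower bound in (1), and also (3). Repeated use of Proposition~\ref{prop.onset} gives the upper bound in (1). Repeated use of Lemma~\ref{lem.minor} gives the upper bound in (2).

For the lower bound in (2), let $K=C^{1/5}$ and $\eps=m/C$. Consider a state in $\cF(K,2\delta_0)$, and let $F$ be its set of links with $k_e\le K$, so that $|F|\ge3N/4$. If half of all links later have load at most $\lambda$, then $\av{k\I_F}\ge m/4$. By \eqref{eq.psi} with $j=K^2$, this can happen within time $2K^4$ only if the noise of $\av{\psi_j\I_F}$ exceeds $m/8$. By Lemma~\ref{lem.noise}, that has probability at most $2\exp(-cC^{1/5}N)$.

Apply this bound at the first visit to $\cF(K,2\delta_0)$ after each multiple of $K^4$. Together with Corollary~\ref{cor.persist}, it shows that whp $\tau^-\ge C^{c_5N/2}$.
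\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
Say that $K$ is \emph{good} if the stationary chain whp visits $\cF(K,\delta(K))$ during $[0,K^4]$.

If $m\le c\Delta$ with $c$ small, the probability in Proposition~\ref{prop.onset} is at least $C^{-c_5N/4}$. Put $t=C^{c_5N/2}$ and $K=C^{1/5}$. Whp the stationary chain visits $\cF(K_1,\delta_0)\subseteq\cF(K,\delta_0)$ before time $t/2$. By Corollary~\ref{cor.persist}, it then whp visits $\cF(K,\delta(K))$ during $[t,t+K^4]$. So $C^{1/5}$ is good.

Next, $\log\log K-\log\log K'$ is a positive constant. Enlarging $K_0$ if necessary, we therefore have
$$\delta(K)+M_1\delta(K)^2\le\delta(K')\le\delta_0\qquad(K\ge K_0).$$
Suppose that $K\in[K_0,C^{1/5}]$ is good. By Proposition~\ref{prop.persist}(1), whp the stationary chain visits $\cF(K',\delta(K'))$ during $[K^4,K^4+K^3]$. Since $K^3\le(K')^4$, it follows that $K'$ is good. After a number of steps not depending on $n$, we reach a good value below $K_0$.

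Thus whp, at some time in $[0,K_0^4]$, half of the links have $k_e\le K_0$. Let $y_j$ be the proportion of links with $k_e=j$. Then $\cL y_j\ge y_{j+1}/2-My_j$, and the noises tend to zero. Integrating these inequalities, we find that whp $\av B=y_0\ge c$ at time $K_0^4+1$. So $\av B\ge c$ whp under $\pi$.

A call for $vz$ is lost if $vz$ and all its sampled links at $v$ are full. The loss probability is therefore at least $\avg_v\beta_v^{d+1}-o(1)\ge\av B^{d+1}-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(1) and (3)]
We use the notation of Section~\ref{S:low}, with threshold $s_0$. If $m\ge M\Delta$ with $M$ large, then $\Lambda$ is a large multiple of $\log C$. Let $t=e^{c\Lambda N}$ be the time in Lemma~\ref{lem.stay}. By Lemma~\ref{lem.minor}, whp the stationary chain visits a state with all loads at most $\lambda$ before time $t$. By Lemma~\ref{lem.stay}, whp $X_t\in\cU$. So $\pi(\cU)\to1$. The same argument applies to the simplified model when $m^2/C$ is a large multiple of $\log C$. This proves~(3).

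We continue with (1), and first pass to a single node $v$. A blocked call with endpoint $v$ adds at most 1 to the sum of $U$ over the links at $v$. Hence \eqref{eq.g} gives
$$\cL\av U_v\le-\frac\eps{16}u_v+2\omega^2+2d\av B+o(1),$$
where the third term accounts for calls routed through $v$. On $\cU$, the right side is at most $-\omega$ whenever $\av U_v>C^3\omega$. The function $(\av U_v-C^3\omega)_+^2$ has mean drift zero under $\pi$, so $\E_\pi(\av U_v-C^3\omega)_+\to0$. Thus
\begin{equation}\label{eq.node}
u_v\le C^{-3}\quad\text{whp under }\pi .
\end{equation}

Next we find a fixed point. Map each probability vector $\eta$ to the equilibrium law of the birth--death chain with birth rates $\alpha(1+G_i(\eta))$ for $i<C$, and death rates $i/C$. The fixed points of this continuous map are the solutions of \eqref{eq.fp}. If $\eta(C)\le\omega$, then $G_i(\eta)\le2d\omega$. By \eqref{eq.g0} with $g=U$, the mean of $u$ under the image of $\eta$ is then at most $64\omega^2/\eps\le\omega$. Brouwer's theorem gives a solution $\eta^-$ with $\eta^-(C)\le\omega$.

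Now let $\eta$ be any solution of \eqref{eq.fp} with $\eta(C)\le C^{-5}$. We show that $f_{v,j}/(n-1)\to\eta(j)$ in probability. This also proves that $\eta=\eta^-$.

Give each link $e$ a second load $y(e)$, which moves as the birth--death chain associated with $\eta$. Write $\tilde r_e=\alpha G_{y(e)}(\eta)\le2d\eta(C)$, with $G_C=0$. When $y(e)\ne x(e)$, let $y(e)$ move independently. When they are equal, couple their upward moves maximally, and let them move down together. Take a stationary law of the joint chain that is invariant under permutations of the nodes.

Two of the loads $y(e)$ can jump together only if the corresponding $x(e)$ do. By symmetry, this happens at mean rate $O(1/n)$ for any given pair of links. So any limit of the joint law of a fixed number of the $y(e)$ is stationary for independent copies of the birth--death chain, and is therefore a product of copies of $\eta$.

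Regard $r_e$ as a function $r_e(x)$ of the loads. It is a constant times an average over possible arrivals, and two typical terms of the average have only the link $e$ in common. A second moment calculation therefore gives $\E|r_e(y)-\tilde r_e|\to0$. In the same way, $f_{v,j}(y)/(n-1)\to\eta(j)$ in probability.

Put $g(i)=C^{-3}i+U(i)$ and $\rho_e=|g(x(e))-g(y(e))|$. Then $g'=C^{-3}+u\le2$, and
$$|B_e(x)-B_e(y)|\le\rho_e,\qquad\I\{x(e)\ne y(e)\}\le C^3\rho_e .$$
Let $A(i)=\alpha\I\{i<C\}g'(i)-(i/C)g'(i-1)$. By \eqref{eq.g0} applied to $u/(2\gamma)$,
$$A(i+1)-A(i)\le4\gamma\omega^2-g'(i)/C\le-g'(i)/(2C)\qquad(0\le i<C).$$
The two loads cannot cross without meeting, so
\begin{equation}\label{eq.couple}
\cL\rho_e\le-\frac{\rho_e}{2C}+|r_e(x)-\tilde r_e|\,g'(x(e))+4dC^3\eta(C)\rho_e .
\end{equation}

The difference $|r_e(x)-r_e(y)|$ is at most $M$ times the average, over the arrivals that could use $e$ indirectly, of
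$$|B_{e_0}(x)-B_{e_0}(y)|+B_{e_0}(y)\sum_{e'}\I\{x(e')\ne y(e')\}.$$
Here $e_0$ is the direct link of the arrival, and $e'$ runs over its $2d$ sampled links. Each of these, including $e$, shares one node with $e_0$. We multiply by $g'(x(e))$, take expectations, and use symmetry to average over the links at the shared node. By \eqref{eq.node}, the first term contributes at most $2C^{-3}\E\rho_e+o(1)$. Since $\beta_v(y)\to\eta(C)$, the second contributes at most $MC^3\eta(C)\E\rho_e+o(1)$.

Taking expectations in \eqref{eq.couple} now gives
$$\frac1{2C}\E\rho_e\le MC^{-2}\E\rho_e+o(1).$$
So $\E\rho_e\to0$, and $\P(x(e)\ne y(e))\to0$. It follows that $f_{v,j}(x)/(n-1)\to\eta(j)$ in probability, which completes the proof.
\end{proof}

\end{document}
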